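\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\cO{{\mathcal O}}
\def\eps{\varepsilon}
\def\dbar{\overline{\partial}}
\DeclareMathOperator{\Dom}{Dom}

\title[Factorisation for vanishing self-intersection]{A short proof of the factorisation theorem for curves with vanishing self-intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{introduction}
\subsection{ }
This note answers a question of F. Campana, recorded in \cite{Din}. Consider a smooth curve $C$ in a compact K\"ahler surface $Y$, and write $G$ for the image of $\pi_1(C)$ in $\pi_1(Y)$. Suppose that
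\begin{itemize}
\item[i)] $C.C=0$,
\item[ii)] $G$ has infinite index in $\pi_1(Y)$.
\end{itemize}
\noindent{\bf Question:} Does $Y$ map holomorphically onto a curve, with $C$ as a fiber?
\medskip

Let $X$ be the covering of $Y$ defined by $G$. The main theorem of P. Dingoyan \cite[1.1.1]{Din} gives such a map, together with a proper map from $X$ to a curve, provided that $X$ is Galois or has a proper Green function, up to a finite covering. We give one elementary proof for both cases. It makes no use of either hypothesis.

In the statement below, $|C|$ is the support of a divisor $C$, the group $G$ is the image of $\pi_1(|C|)$, and $C.C=\int_Y c_1(C)^2\wedge\omega^{n-2}$.

\begin{theorem}\label{main}
Let $(Y,\omega)$ be a compact K\"ahler manifold of dimension $n\geq 2$. Let $C\neq0$ be an effective divisor with connected support which satisfies {\rm i)} and {\rm ii)}.
\begin{itemize}
\item[1)] There is a holomorphic map $f:Y\to B$ onto a curve, with connected fibers, one of which is a rational multiple of $C$.
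\item[2)] Let $p:X\to Y$ be a covering and $T$ a compact connected component of $p^{-1}(|C|)$. Then $T$ is a fiber of a proper holomorphic map $f':X\to B'$ onto a curve, and $X$ is holomorphically convex.
\end{itemize}
\end{theorem}

Dingoyan's theorem follows by taking for $X$ the covering defined by $G$, and for $T$ the lift of $C$. As in \cite{Din}, fibers are understood up to multiplicity. The multiple fibers of a bielliptic surface show that this is necessary.

\subsection{ }
Like Dingoyan, we solve $dd^cu=D$ on the covering defined by $G$, where $D$ is the lift of $C$, and we then look at $u$ near a second component $C'$ of the preimage of $C$. There are three steps.
\begin{itemize}
\item[a)] Instead of inverting the Laplacian $\Delta$, we invert $\eps-\Delta$, which is always possible, and normalise the solution by subtracting its maximum. As $\eps\to0$, this produces $u$ on any infinite covering. The construction also shows that $e^{-u}$ has finite energy away from $D$.
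\item[b)] One integration by parts shows that $u$ is constant on $C'$. This gives a holomorphic function $h$ of finite energy near $C'$, which vanishes on $C'$.
\item[c)] Summing a power of $h$ over the sheets gives a holomorphic function $g$ near $C$. Since $H^1(Y,\cO)$ is finite dimensional, some polynomial in $1/g$ is the polar part of a map $Y\to\PP^1$.
\end{itemize}

The only analysis required is that of the Laplacian on functions, recalled in \ref{facts}. The proof in \cite{Din} treats its two cases separately. It relies on the $L^2$ Hodge decomposition, a $\partial\dbar$-lemma over the von Neumann algebra of the deck group \cite{DinMHS}, estimates for Green potentials, a lemma on the leaves of Levi flat foliations, and Barlet's cycle space. None of these is needed here.

\subsection{Comparison with earlier work}
The idea of combining the Poincar\'e--Lelong equation with a Hodge index theorem in infinite volume belongs to \cite{Din}. So does the idea of comparing the potential on two sheets \cite[5.2.2]{Din}. It goes back to Gromov \cite{Gro} and Napier--Ramachandran \cite{NR95} that an integration by parts can turn a solution of the Laplace equation into a solution of a $\partial\dbar$-equation. Lemma \ref{wedge} is a relative of Gromov's cup product lemma; see \cite{NR09} for versions of it based on positive forms.

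Several other devices are borrowed. Subtracting diverging constants is familiar from the Green functions of Li and Tam \cite{LT}. The sums in step c) are Poincar\'e series, as in \cite{Gro} and \cite{Kol}. The two propositions of section \ref{prelim} are proved by classical arguments, the second one being close to \cite[Lemma 1.5]{Nor}.

For positive self-intersection, the index of $G$ is finite by the weak Lefschetz theorems of Nori \cite{Nor}; see also \cite{NR98}. Campana \cite{Cam} answered his question when the normal bundle of $C$ is torsion. Totaro \cite{Tot} and Pereira \cite{Per} obtain a fibration from three disjoint divisors with proportional classes. Pereira and Thom \cite[proof of Prop.~3.1]{PT} apply this result when the image of $G$ in some finite quotient of $\pi_1(Y)$ has index at least three. We know of no earlier proof of Theorem \ref{main} without an additional hypothesis.

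\section{preliminaries}\label{prelim}
\subsection{Notations}\label{notations}
Manifolds and coverings are connected, and coverings are unramified. A \emph{fibration} is a proper holomorphic map onto a Riemann surface, with connected fibers. We normalise $d^c$ so that $dd^c=\frac{i}{\pi}\partial\dbar$, and we identify a divisor with its current of integration.

Let $X$ be a covering of the compact K\"ahler manifold $Y$. It carries the pull-back metric, still denoted by $\omega$, which is complete. We put $dV=\omega^n/n!$ and $\Delta=\Lambda dd^c$, where $\Lambda$ is the trace with respect to $\omega$. Thus $\Delta$ is a positive multiple of $\operatorname{div}\operatorname{grad}$. Real $1$-forms are normed by $|d\varphi|^2=\Lambda(d\varphi\wedge d^c\varphi)$. The $L^2$ product and norm are written $(\cdot,\cdot)$ and $\|\cdot\|$, and $L^2_1$ is the space of functions $\eta\in L^2$ with $d\eta\in L^2$.

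Let $D\neq 0$ be a compact effective divisor in $X$, defined by a section $s$ of $\cO(D)$. Take a smooth function $\theta\geq0$ with compact support $K$, equal to $1$ near $|D|$, and a metric on $\cO(D)$ with $|s|\leq1$ on $K$. Set
\begin{equation}\label{PL}
\ell=\theta\log|s|\leq0,\qquad \alpha=D-dd^c\ell .
\end{equation}
By the Poincar\'e--Lelong formula, $\alpha$ is a smooth closed real $(1,1)$-form supported in $K$. If $\alpha_1,\alpha_2$ correspond to $D_1,D_2$, then $D_1.D_2=\int_X\alpha_1\wedge\alpha_2\wedge\omega^{n-2}$. This extends bilinearly to all compact divisors.

By the triangulation theorem \cite{Loj}, a compact analytic subset of $Y$ is a deformation retract of one of its open neighborhoods. The retraction lifts to any covering.

\subsection{The Laplacian on functions}\label{facts}
We use three standard facts about $X$.

\smallskip
(A) The operator $\Delta$ is essentially self-adjoint on $C_c^\infty(X)$, because $X$ is complete \cite{Str}. Its closure is therefore self-adjoint and nonpositive, and $C_c^\infty(X)$ is dense in its domain $\Dom\Delta$ for the graph norm. By approximation, $\Dom\Delta\subset L^2_1$ and
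\begin{equation}\label{Green}
(d\eta,d\varphi)=-(\eta,\Delta\varphi)\qquad(\eta\in L^2_1,\ \varphi\in\Dom\Delta).
\end{equation}

(B) A solution of $\Delta\varphi=\eps\varphi$ on a small ball is bounded at the center by a constant times its $L^2$ norm on the ball \cite[Th.~8.17]{GT}. As $Y$ is compact, the same radius and constant serve at every point of $X$.

\smallskip
(C) For each domain $\Omega\Subset X$ there is a constant $A$ such that every smooth $\phi\geq0$ on $X$ satisfies Harnack's inequality
\[
\sup_\Omega\phi\leq A\,(\inf_\Omega\phi+\sup_X|\Delta\phi|).
\]
Moreover, a locally bounded family of smooth functions with uniformly bounded Laplacians is locally equicontinuous. See \cite[Th.~8.17, 8.18, 8.24]{GT}.

\subsection{Constructing and lifting a fibration}

\begin{proposition}\label{global}
Let $C\neq0$ be an effective divisor in $Y$ with connected support. Suppose that a connected neighborhood $U$ of $|C|$ carries a function $v$ with $dd^cv=C$, and a holomorphic function $g\not\equiv0$ vanishing on $|C|$. Then a rational multiple of $C$ is a fiber of a fibration $f:Y\to B$.
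\end{proposition}

\begin{proof}
a) Let $r>0$ be the largest rational number such that $E=\operatorname{div}(g)-rC$ is effective. The function $\log|g|-rv$ extends to a plurisubharmonic potential of $E$, which equals $-\infty$ exactly on $|E|$. By the maximum principle, it is constant on the compact connected analytic set $|C|$. This constant is finite, because some component of $C$ does not occur in $E$. Hence $|E|$ does not meet $|C|$, and after shrinking $U$ we have $\operatorname{div}(g)=rC$.

b) In the exact Mayer--Vietoris sequence
\[
\cO(Y\setminus|C|)\oplus\cO(U)\longrightarrow\cO(U\setminus|C|)\longrightarrow H^1(Y,\cO),
\]
the last space is finite dimensional. So the images of $g^{-1},g^{-2},\dots$ are linearly dependent. This gives a monic polynomial $Q$ of degree $k\geq1$ and a function $a\in\cO(Y\setminus|C|)$ such that $a-Q(1/g)$ extends holomorphically to $U$. Then $g^ka$ is holomorphic on $U$ and equals $1$ on $|C|$. Thus $a$ is a holomorphic map $Y\to\PP^1$ with $a^*(\infty)=krC$. Let $f$ be its Stein factorisation. Since $|C|$ is connected, it is a single fiber of $f$.
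\end{proof}

\begin{proposition}\label{lift}
Let $f:Y\to B$ be a fibration and $p:X\to Y$ a covering. Suppose that some fiber of $q=f\circ p$ has a compact connected component. Then the connected components of the fibers of $q$ are the fibers of a fibration $f':X\to B'$.
\end{proposition}

\begin{proof}
a) Let $B^\circ$ be the set of regular values of $f$. Over $B^\circ$, the map $f$ is a locally trivial bundle, hence so is $q$. Since $q^{-1}(B^\circ)$ is connected, the monodromy permutes the components of a fiber of $q$ transitively.

Choose an open set $W\subset Y$ which retracts by deformation onto the fiber of $f$ lying under the given compact component. One component of $p^{-1}(W)$ is then finite over $W$, and $W$ contains regular fibers of $f$. So one component of a fiber of $q$ over $B^\circ$ is compact. By transitivity, they all are.

b) Let $b\in B$. Choose a small coordinate disc $\Omega$ centered at $b$, with $\Omega\setminus\{b\}\subset B^\circ$, and a holomorphic disc $\gamma$ in $f^{-1}(\Omega)$ such that $f(\gamma(t))=t^m$ for some $m\geq1$. Let $V$ be a component of $q^{-1}(\Omega)$. It is a covering of the connected manifold $f^{-1}(\Omega)$, so $\gamma$ lifts to $V$.

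Since $V\setminus q^{-1}(b)$ is connected, the monodromy around $b$ acts transitively on the components of a regular fiber of $V\to\Omega$. The lift of $\gamma$ shows that its $m$-th power fixes one of them. So there are at most $m$ components, each compact by a). Therefore $V\to f^{-1}(\Omega)$ is a finite covering, and $V\to\Omega$ is proper.

c) The Stein factorisations of these maps $V\to\Omega$ give the result over each disc $\Omega$. They agree on overlaps, by uniqueness, and so they glue to $f':X\to B'$.
\end{proof}

\section{The Poincar\'e--Lelong equation in an infinite covering.}
Throughout this section, $X$ is an arbitrary infinite covering of $Y$.

\subsection{The Hodge index theorem through the resolvent}
Let $\alpha$ be a smooth closed real $(1,1)$-form with compact support. For $\eps>0$, put $\varphi_\eps=(\eps-\Delta)^{-1}\Lambda\alpha\in\Dom\Delta$. This function is smooth by elliptic regularity, and
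\begin{equation}\label{resolvent}
\Lambda\alpha+\Delta\varphi_\eps=\eps\varphi_\eps .
\end{equation}

\begin{lemma}\label{index}
We have
\[
\lim_{\eps\to0}\|\alpha+dd^c\varphi_\eps\|^2=-\frac1{(n-2)!}\int_X\alpha^2\wedge\omega^{n-2}.
\]
\end{lemma}

\begin{proof}
Diagonalising a real $(1,1)$-form $\beta$ at a point gives
\[
|\beta|^2\,dV=(\Lambda\beta)^2\,dV-\frac{\beta^2\wedge\omega^{n-2}}{(n-2)!}.
\]
Take $\beta=\alpha+dd^c\varphi$ with $\varphi\in C_c^\infty(X)$. By Stokes' theorem,
\[
\|\alpha+dd^c\varphi\|^2=\|\Lambda\alpha+\Delta\varphi\|^2-\frac1{(n-2)!}\int_X\alpha^2\wedge\omega^{n-2}.
\]
The case $\alpha=0$ reads $\|dd^c\varphi\|=\|\Delta\varphi\|$. Hence both sides are continuous in $\varphi$ for the graph norm, and by (A) the identity holds for $\varphi=\varphi_\eps$.

By \eqref{resolvent}, it remains to see that $\|\eps\varphi_\eps\|\to0$. By the spectral theorem, $\eps(\eps-\Delta)^{-1}$ converges strongly to the projection onto $\ker\Delta$. An element of this kernel is constant by \eqref{Green}, hence zero since $X$ has infinite volume.
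\end{proof}

\subsection{The potential}

\begin{proposition}\label{potential}
Let $D\neq0$ be a compact effective divisor in $X$ with $D.D=0$, and let $K,\ell,\alpha$ be as in \eqref{PL}. There is a smooth function $\psi\leq0$ on $X$ such that:
\begin{itemize}
\item[1)] $dd^c\psi=-\alpha$, so that $u=\ell-\psi$ satisfies $dd^cu=D$;
\item[2)] the form $d(e^\psi)$ is square integrable, and it is the weak limit in $L^2$ of a sequence $dw_j$, where the $w_j\in L^2_1$ are smooth and nonnegative outside $K$.
\end{itemize}
\end{proposition}

\begin{proof}
1) Outside $K$ we have $\Delta\varphi_\eps=\eps\varphi_\eps$. As $\varphi_\eps\in L^2$, fact (B) shows that $\varphi_\eps$ tends to $0$ at infinity. We apply the maximum principle three times.
\begin{itemize}
\item[a)] Evaluating \eqref{resolvent} at a positive maximum or a negative minimum of $\varphi_\eps$ gives $|\eps\varphi_\eps|\leq\max|\Lambda\alpha|$. Hence $|\Delta\varphi_\eps|\leq2\max|\Lambda\alpha|$.
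\item[b)] The function $\varphi_\eps-\ell$ tends to $+\infty$ along $|D|$ and to $0$ at infinity. Off $|D|$ its Laplacian is $\eps\varphi_\eps$, which is negative wherever $\varphi_\eps<\ell$. So it has no negative minimum, and $\varphi_\eps\geq\ell$. In particular $\varphi_\eps\geq0$ outside $K$, and hence on $\partial K$.
\item[c)] The equation $\Delta\varphi_\eps=\eps\varphi_\eps$ excludes a positive maximum outside $K$. Together with b), this shows that $M_\eps=\sup_X\varphi_\eps$ is nonnegative and is attained in $K$.
\end{itemize}
The functions $\psi_\eps=\varphi_\eps-M_\eps$ are nonpositive, each vanishes somewhere in $K$, and their Laplacians are uniformly bounded. By (C), they converge locally uniformly to a function $\psi\leq0$ along a sequence $\eps_j\to0$. Lemma \ref{index} gives $\alpha+dd^c\psi=0$ as currents, and $\psi$ is smooth by elliptic regularity.

2) Put
\[
w_\eps=e^{-M_\eps}(e^{\varphi_\eps}-1)=e^{\psi_\eps}-e^{-M_\eps}.
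\]
This function has the sign of $\varphi_\eps$, so it is nonnegative outside $K$. We have $|w_\eps|\leq\min(1,|\varphi_\eps|)$ and $dw_\eps=e^{\psi_\eps}d\varphi_\eps$, with $e^{\psi_\eps}\leq1$. Thus $w_\eps\in L^2_1$, and \eqref{Green} and \eqref{resolvent} give
\[
\|dw_\eps\|^2\leq(dw_\eps,d\varphi_\eps)=(w_\eps,\Lambda\alpha)-\eps(w_\eps,\varphi_\eps)\leq\int_X|\Lambda\alpha|\,dV .
\]
The forms $dw_{\eps_j}=d(e^{\psi_{\eps_j}})$ are bounded in $L^2$ and converge to $d(e^\psi)$ as currents. Hence $d(e^\psi)\in L^2$ and the convergence is weak in $L^2$.
\end{proof}

\section{The factorisation theorem.}
\subsection{Setting}\label{setting}
Let $C\subset Y$ be as in Theorem \ref{main}, and let $p:X\to Y$ be the infinite covering defined by $G$. Choose an open neighborhood $W$ of $|C|$ which retracts by deformation onto $|C|$. The image of $\pi_1(W)$ is $G$, so $p$ has a section $\sigma:W\to X$, and $\sigma(W)$ is a component of $p^{-1}(W)$.

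The divisor $D=\sigma(C)$ satisfies $D.D=0$. Apply Proposition \ref{potential} to it, with $K\subset\sigma(W)$, and put $v=u\circ\sigma$. Since $u=-\psi\geq0$ outside $K$, we have
\begin{equation}\label{v}
dd^cv=C\ \text{ on }W,\qquad \{v<0\}\subset p(K).
\end{equation}

As $p$ has more than one sheet, $p^{-1}(W)$ has a component $W'\neq\sigma(W)$. It retracts by deformation onto the connected analytic set $C'=W'\cap p^{-1}(|C|)$, which is not assumed compact. Since $W'$ does not meet $K$, the function $\psi$ is pluriharmonic on $W'$. We write $v'=v\circ p$ on $W'$.

\subsection{A holomorphic function near the second component}

\begin{lemma}\label{wedge}
On $W'\setminus C'$ we have $\partial\psi\wedge\partial v'=0$.
\end{lemma}

\begin{proof}
Choose a smooth function $\chi\geq0$ with compact support in $(-\infty,0)$, such that $\chi(v)\not\equiv0$. By \eqref{v}, the form $\chi(v)\,dv\wedge d^cv$ is closed and has compact support in $W\setminus|C|$. Define
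\[
\Theta=\chi(v')\,dv'\wedge d^cv'\wedge\omega^{n-2}\ \text{ on }W',\qquad\Theta=0\ \text{ elsewhere}.
\]
This form is smooth, closed, semipositive and bounded on $X$. Since $d(e^\psi)\in L^2$, the functional
\[
L(\xi)=\int_X\xi\wedge d^c(e^\psi)\wedge\Theta
\]
is continuous on square integrable $1$-forms.

The function $e^\psi$ is plurisubharmonic on $W'$. So if $\eta$ is Lipschitz with compact support and $\eta\geq0$ on $W'$, Stokes' theorem gives
\[
L(d\eta)=-\int_X\eta\,dd^c(e^\psi)\wedge\Theta\leq0 .
\]
Fix $x_0\in X$ and take $\eta=w_j\max(0,1-\operatorname{dist}(x_0,\cdot)/R)$. As $R\to\infty$, we have $d\eta\to dw_j$ in $L^2$, hence $L(dw_j)\leq0$. Passing to the weak limit in $j$, we obtain
\[
0\geq L(d(e^\psi))=\int_{W'}e^{2\psi}\chi(v')\,d\psi\wedge d^c\psi\wedge dv'\wedge d^cv'\wedge\omega^{n-2}.
\]
Up to a positive constant, the integrand is $e^{2\psi}\chi(v')\,|\partial\psi\wedge\partial v'|^2\,dV$. So the holomorphic $2$-form $\partial\psi\wedge\partial v'$ vanishes on a nonempty open subset of the connected manifold $W'\setminus C'$, hence everywhere on it.
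\end{proof}

\begin{lemma}\label{function}
There is a holomorphic function $h\not\equiv0$ on $W'$ which vanishes on $C'$ and satisfies $dh\in L^2(W')$.
\end{lemma}

\begin{proof}
Near a smooth point of $C'$, let $z$ be a coordinate with $C'=\{z=0\}$. Then $2\partial v'$ is the sum of $m\,dz/z$, with $m>0$, and of a holomorphic form. Multiplying the identity of Lemma \ref{wedge} by $z$ gives $\partial\psi\wedge dz=0$ along $C'$.

The local primitives of the closed holomorphic form $2\partial\psi$ are therefore locally constant on the smooth part of $C'$, and by continuity on $C'$. So this form has no periods on $C'$, and hence none on $W'$. Let $H$ be its primitive on $W'$ which vanishes on $C'$. Then $\operatorname{Re}H-\psi$ is constant.

Set $h=e^H-1$. This function vanishes on $C'$, and $|dh|$ is a constant multiple of $|d(e^\psi)|$, so $dh\in L^2(W')$. If $h\equiv0$, then $u$ is constant on $W'$. Being pluriharmonic, it is then constant on the connected manifold $X\setminus|D|$. This contradicts $dd^cu=D$.
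\end{proof}

\subsection{Factorisation}

\begin{proof}[Proof of Theorem \ref{main}]
1) For $k\geq2$, consider the Poincar\'e series
\[
g_k(y)=\sum_{x\in W',\ p(x)=y}h(x)^k .
\]
Let $P\Subset W$ be a small coordinate ball centered at a point of $|C|$, and let $\frac12P$ be the ball of half its radius. The restrictions of $h$ to the sheets of $W'$ over $P$ are holomorphic functions $h_i$ on $P$ which vanish at the center. The mean value inequality for their derivatives gives a constant $A$ such that
\[
\sum_i\sup_{\frac12P}|h_i|^2\leq A\sum_i\int_P|dh_i|^2\,dV\leq A\int_{W'}|dh|^2\,dV<\infty .
\]
The union $U$ of the balls $\frac12P$ is a connected neighborhood of $|C|$. By this estimate, each $g_k$ is holomorphic on $U$ and vanishes on $|C|$.

Choose $y\in U$ such that the values $a_i$ of $h$ over $y$ are not all zero. Since $\sum|a_i|^2<\infty$, the series
\[
\sum_i\frac{a_i^2}{1-ta_i}
\]
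defines a meromorphic function of $t\in\CC$, with a pole at $1/a_i$ whenever $a_i\neq0$. So its Taylor coefficients at $0$, which are $g_2(y),g_3(y),\dots$, are not all zero. Thus some $g_k$ is not identically zero, and Proposition \ref{global}, applied to $v$ and $g_k$, gives $f$.

2) For any covering as in the statement, Proposition \ref{lift} gives $f'$. The Riemann surface $B'$ is compact or Stein, and $f'$ is proper, so the covering is holomorphically convex.
\end{proof}

\begin{remark}
If $C'$ is known to be compact, as in the Galois case, then $\psi$ is constant on $C'$ by the maximum principle and the sums $g_k$ are finite. Part 2) of Proposition \ref{potential} and Lemma \ref{wedge} can then be omitted.
\end{remark}

\subsection{Compact divisors in a Galois covering}
The Galois case is also stated in \cite[4.2.1]{Din} for a divisor given in the covering. We recover that form by the reduction used there.

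\begin{corollary}[Dingoyan]
Let $p:X\to Y$ be an infinite Galois covering and let $D\neq 0$ be a compact divisor in $X$ with $D.D=0$. Up to multiplicity, each connected component of $D$ is a fiber of a fibration of $X$, and its image is a fiber of a fibration of $Y$.
\end{corollary}

\begin{proof}
By Lemma \ref{index}, the intersection form on compact divisors is negative semidefinite. Two distinct irreducible compact hypersurfaces have positive intersection number if they meet, and zero otherwise. If two components of $D$ with coefficients of opposite signs met, replacing all coefficients by their absolute values would give a divisor of positive square. So the sign is constant on each connected component of $D$. The squares of these components are nonpositive and add up to zero. We may thus assume that $D$ is effective and connected.

By semidefiniteness, $D.E=0$ for every compact divisor $E$. Put $C=p_*D$. Every irreducible component $E$ of $p^*C$ is a translate of a component of $D$, hence compact. It follows that $C.C=D.p^*C=0$, and that each such $E$ is either contained in $|D|$ or disjoint from it. So $|D|$ is a compact connected component of $p^{-1}(|C|)$. A finite index subgroup of $G$ therefore lies in $\pi_1(X)$, which gives ii).

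Theorem \ref{main} now applies, with $T=|D|$. The fiber of $f'$ supported on $|D|$ is a multiple of $D$, by step a) of the proof of Proposition \ref{global}, applied to an equation of this fiber and to the potential of Proposition \ref{potential}.
\end{proof}

\end{document}
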